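# Inverting the Robinson–Schensted map on permutons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubach defined the Robinson–Schensted tableaux of a permuton and proved a differential form of Fomin's inverse local rule for permutons carried by finitely many increasing curves. We prove this rule for every permuton and find it in closed form: it is a maximum of running medians. We derive it from an exact formula that recovers the increasing part of a permuton from its two tableaux. This proves Dubach's injectivity conjecture, with a Hölder estimate independent of the number of rows. We also prove the direct local rule, and show that Dubach's "Fomin equivalence" of words is Knuth equivalence.

## 1. Introduction

### 1.1 Setting

Order the plane coordinatewise. For a finite poset $X$, let $L_k(X)$ be the largest size of a union of $k$ chains. For a finite Borel measure $\mu$ on $[0,1]^2$, let $L_k(\mu)$ be the supremum of the masses of unions of $k$ closed chains. In both cases put $L_0=0$ and $\operatorname{sh}_k=L_k-L_{k-1}$.

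A *pre-permuton* is a probability measure on $[0,1]^2$ with atomless marginals. It is a *permuton* if the marginals are uniform; see [BFW] for a survey. Following Dubach [D], set
$$\lambda_k^\mu(x,y)=\operatorname{sh}_k\big(\mu|_{[0,x]\times[0,y]}\big),\qquad P_k^\mu=\lambda_k^\mu(1,\cdot),\qquad Q_k^\mu=\lambda_k^\mu(\cdot,1).$$
The *RS-tableaux* of $\mu$ are $\mathrm{RS}(\mu)=(P^\mu,Q^\mu)$. We often omit the superscript.

Choose a countable union $A$ of closed chains with maximal mass. The *increasing part* of $\mu$ is $\mu^{\rm incr}=\mu|_A$, as in [D, Theorem 2.12]. By maximality, $\mu-\mu^{\rm incr}$ gives no mass to any closed chain. Hence
$$\lambda^\mu=\lambda^{\mu^{\rm incr}},\qquad \sum_{k\ge1}\lambda_k^\mu(x,y)=\mu^{\rm incr}([0,x]\times[0,y]).\tag{1}$$

### 1.2 Previous results

To my knowledge, the strongest results on these tableaux are those of [D].

* **Inverse local rule** [D, Theorem 2.10]. Suppose $\mu$ is a permuton with $L_r(\mu)=1$ for some finite $r$. Wherever the left partial derivatives of $\lambda$ exist, they determine its south-west directional derivatives through a recursively defined function $\phi$. It follows that $\partial_x\lambda_k\cdot\partial_y\lambda_k=0$ almost everywhere. Dubach notes that finitely many nonzero rows suffice. The case of infinitely many rows, the extension of $\phi$ to infinite sequences, and the direct (north-east) rule are left open.
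* **Injectivity.** Conjecture 2.13 of [D] states that $\mathrm{RS}(\mu)$ determines $\mu^{\rm incr}$. It is proved there for tableaux with one row [D, Proposition 2.15].
* **Words.** Knuth equivalence implies "Fomin equivalence" [D, Proposition 4.9]. The converse is left open.

Path descriptions of RSK and its inverse are known for finite matrices (Noumi and Yamada [NY]) and for finitely many lines in continuous time (Dauvergne, Nica and Virág [DNV], following Biane, Bougerol and O'Connell [BBO]). The discrete formulas of Section 3 belong to this tradition. For permutons both coordinates are continuous and there may be infinitely many rows, so we need estimates that are uniform in all three parameters.

### 1.3 New results

Write $S_{[j]}$ for the $j$-th largest element of a multiset $S$. For summable nonnegative sequences $a,b$, define
$$\phi(a,b)=\max_{j\ge1}\ \{a_1,b_1,\dots,a_j,b_j\}_{[j]}.\tag{2}$$
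The $j$-th term is at most $\frac1j\sum_l(a_l+b_l)$, so the maximum exists.

**Theorem 1 (inverse rule).** *Let $\mu$ be any permuton, $k\ge1$ and $(x,y)\in(0,1]^2$. Suppose that the left derivatives $\alpha_l=\partial_x^-\lambda_l(x,y)$ and $\beta_l=\partial_y^-\lambda_l(x,y)$ exist for all $l\ge k$. Then they are summable, and for all $s,t\ge0$,*
$$\lim_{\epsilon\downarrow0}\frac{\lambda_k(x,y)-\lambda_k(x-t\epsilon,y-s\epsilon)}{\epsilon}=\phi\big((t\alpha_l)_{l\ge k},(s\beta_l)_{l\ge k}\big).$$
*Moreover, every permuton satisfies $\partial_x\lambda_k\cdot\partial_y\lambda_k=0$ almost everywhere, for every $k$.*

On finite sequences, (2) is Dubach's function $\phi$ (see the end of Section 4).

Theorem 1 is the infinitesimal form of an exact formula. A *profile* is a finite measure $f$ on $[0,1]\times\{1,2,\dots\}$. We call the two coordinates *time* and *level*. Write $f_l$ for the part of $f$ on level $l$, $f^{\le m}$ for the part on levels at most $m$, and $|f|$ for the total mass.

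A *$d$-path* is the graph of a nondecreasing function $[0,1]\to\{d,d+1,\dots\}$. For two profiles put
$$\Phi_k(f,g)=\sup\Big[f\Big(\bigcup_{d\in I}\pi_d\Big)+g\Big(\bigcup_{d\in J}\pi_d\Big)\Big],\qquad D_k=\Phi_k-\Phi_{k+1}.$$
The supremum is over all partitions $I\sqcup J=\{k,k+1,\dots\}$ and all choices of a $d$-path $\pi_d$ for each $d\ge k$. In words, one *walker* starts on each level $d\ge k$. It chooses one of the two profiles and collects mass while moving weakly up through the levels.

**Theorem 2 (inversion formula).** *Let $\mu$ be any pre-permuton and $R=[x,x']\times[y,y']\subseteq[0,1]^2$. Define profiles from the top and right sides of $R$ by*
$$\begin{aligned}f_l([0,\tau])&=\lambda_l(x',y')-\lambda_l\big(x'-\tau(x'-x),\,y'\big),\\ g_l([0,\tau])&=\lambda_l(x',y')-\lambda_l\big(x',\,y'-\tau(y'-y)\big).\end{aligned}$$
*Put $\Delta_k=\lambda_k(x',y')-\lambda_k(x,y)$. Then*
$$\Delta_k=D_k(f,g),\qquad \mu^{\rm incr}(R)=|f|+|g|-\Phi_1(f,g).\tag{3}$$
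*Moreover, for all $m\ge k$,*
$$0\le \Delta_k-D_k(f^{\le m},g^{\le m})\le\frac{|f|+|g|}{m-k+2}.\tag{4}$$

When $x'=y'=1$, the profiles are read off from $Q$ and $P$. So (3) is an explicit inverse of the RS map.

**Corollary 3 (Dubach's conjecture, with stability).** *For pre-permutons $\mu,\nu$, we have $\mathrm{RS}(\mu)=\mathrm{RS}(\nu)$ if and only if $\mu^{\rm incr}=\nu^{\rm incr}$. Furthermore,*
$$\sup_k\|\lambda_k^\mu-\lambda_k^\nu\|_\infty\le5\,\delta^{1/3},\qquad\text{where }\ \delta=\sup_l\max\big(\|P_l^\mu-P_l^\nu\|_\infty,\|Q_l^\mu-Q_l^\nu\|_\infty\big).$$

Fomin's direct rule also depends on the points of the permutation. In the limit, their role is played by the local shape of $\mu$.

**Theorem 4 (direct rule).** *Let $\mu$ be any permuton, $k\ge1$, $(x,y)\in[0,1)^2$ and $s,t>0$. Put $R_\epsilon=[x,x+t\epsilon]\times[y,y+s\epsilon]$. Suppose that the following right derivatives exist:*
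$$a_l=t\,\partial_x^+\lambda_l(x,y),\quad b_l=s\,\partial_y^+\lambda_l(x,y)\quad(l\le k),\qquad \gamma_j=\lim_{\epsilon\downarrow0}\frac{\operatorname{sh}_j(\mu|_{R_\epsilon})}{\epsilon}\quad(j\ge1).$$
*Let $S_i=\{a_{k+1-i},b_{k+1-i}\}$ for $i<k$, and $S_k=\{a_1,b_1,\gamma_1,\dots,\gamma_k\}$. Then, with unions taken as multisets,*
$$\lim_{\epsilon\downarrow0}\frac{\lambda_k(x+t\epsilon,y+s\epsilon)-\lambda_k(x,y)}{\epsilon}=\max_{1\le j\le k}\,(S_1\cup\dots\cup S_j)_{[j]}.$$

Finally, Proposition 11 shows that Fomin equivalence implies Knuth equivalence.

## 2. Results used

**Shapes** (Greene, Fomin; see [BF, Theorems 2.1 and 2.2]). For a finite poset $X$, the sequence $\operatorname{sh}(X)$ is a partition of $|X|$. Deleting a maximal element removes one box from it.

**Local rules** (Fomin, in Viennot's edge form; see [BF, §3] and [D, §4.2]). Let $X\subset\mathbb R^2$ be finite, with distinct abscissas and distinct ordinates. Let $\lambda^X(z)$ be the shape of $\{p\in X:p\le z\}$. Take a rectangular grid whose lines avoid $X$, with at most one point of $X$ between any two consecutive parallel lines.

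Label an edge $l$ if the shapes at its ends differ by a box in row $l$, and $0$ if they agree. Call a cell *marked* if it contains a point. The labels $\mathsf S,\mathsf W,\mathsf N,\mathsf E$ on the four sides of a cell satisfy:

* *Direct rule.* A marked cell has $\mathsf S=\mathsf W=0$ and $\mathsf N=\mathsf E=1$. In an unmarked cell, if $\mathsf S=\mathsf W>0$ then $\mathsf N=\mathsf E=\mathsf S+1$. Otherwise $\mathsf N=\mathsf S$ and $\mathsf E=\mathsf W$.
* *Inverse rule.* If $\mathsf N=\mathsf E>0$ then $\mathsf S=\mathsf W=\mathsf N-1$. Otherwise $\mathsf S=\mathsf N$ and $\mathsf W=\mathsf E$.

**Sampling.** Let $X_n$ consist of $n$ independent points drawn from a pre-permuton $\mu$. For each Borel set $B$ and each $k$, almost surely
$$L_k(X_n\cap B)/n\longrightarrow L_k(\mu|_B).\tag{5}$$
This is [D, Proposition 2.2], applied to the normalised restriction $\mu|_B$.

By (5), $\operatorname{sh}_k(\mu|_B)$ is nonincreasing in $k$, and $\lambda_k^\mu$ is nondecreasing in each variable. Also $|L_k(\mu|_B)-L_k(\mu|_{B'})|\le\mu(B\triangle B')$, so $\lambda_k^\mu$ is continuous, and Lipschitz if $\mu$ is a permuton. Together with (1), this shows that the profiles in Theorem 2 are well defined and atomless.

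**Jordan forms** (Gansner, Saks; see [BF, §6]). Let $Y$ be a finite poset and $(T_{pq})_{p,q\in Y}$ a complex matrix with $T_{pq}=0$ unless $p<q$. Its $j$ largest Jordan blocks have total size at most $L_j(Y)$. Equality holds for all $j$ if the entries with $p<q$ are algebraically independent over $\mathbb Q$. We use this only for Theorem 4.

## 3. Path formulas for growth diagrams

Consider a grid with $p\ge0$ columns and $q\ge0$ rows. Give it nonnegative integer labels $u_1,\dots,u_p$ along the bottom and $v_1,\dots,v_q$ up the left side. Let $Y\subseteq\{1,\dots,p\}\times\{1,\dots,q\}$ be a set of marked cells, at most one in each row and column, with $u_i=v_j=0$ whenever $(i,j)\in Y$. Fill in the grid by the direct rule. Put
$$U=\{(i,-u_i):u_i>0\},\qquad V=\{(-v_j,j):v_j>0\}.$$
We say that these points carry the letters $u_i$ and $v_j$.

Let $\Psi_k(u,v,Y)$ be the largest size of a union of chains $C_1,\dots,C_k$ in $U\cup V\cup Y$ such that $C_d$ carries only letters $\le d$. No chain meets both $U$ and $V$. So a chain is a weakly decreasing subsequence of the positive letters of $u$ or of $v$, followed by points of $Y$.

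**Proposition 5.** *On every up-right path from $(0,0)$ to $(p,q)$, the number of labels in $\{1,\dots,k\}$ is $\Psi_k(u,v,Y)$.*

*Proof.* We realise the labels by a point set. Choose $r\ge k$ at least as large as all the letters, and let $M=p+q+1$. For $1\le d\le r$, let
$$A_d=\{(-a,-b):a,b\in\mathbb Z_{\ge1},\ a+b=d+1\}.$$
This is an antichain of $d$ *sites*. Let $Z$ be the poset consisting of $U\cup V\cup Y$ and a chain of $M$ copies of each site. With $c=\sum_{d=1}^r\min(k,d)$, we claim that
$$L_k(Z)=Mc+\Psi_k(u,v,Y).\tag{6}$$

*Upper bound.* Any $k$ chains visit at most $c$ sites. If they visit fewer, they cover fewer than $Mc$ elements. Otherwise, for each $d\le k$, at least $d$ of them visit $A_d$. A point of $U\cup V$ comparable to a site of $A_d$ carries a letter $\le d$. So, when the chains are sorted by largest letter, the $d$-th carries only letters $\le d$. This gives the bound.

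*Lower bound.* Let $C_1,\dots,C_k$ attain $\Psi_k$. Start $k$ paths on $A_r$ at heights $-1,\dots,-k$, and move them right until they fill $A_k$. For $d=k,\dots,1$, suppose that the $d$ remaining paths fill $A_d$, and proceed as follows.

* If $C_d$ avoids $V$, finish the path at $(-1,-d)$ by appending $C_d$. Move the other paths one step right.
* Otherwise $C_d$ avoids $U$. Finish the path at $(-d,-1)$ by appending $C_d$. Move the other paths one step up.

In both cases the finished path is a chain, and the others fill $A_{d-1}$. The $k$ chains visit $c$ distinct sites, which proves (6).

Now list $Z$ along a linear extension and shift its $h$-th element by $(h\eta,h\eta)$, where $\eta>0$ is tiny. This gives a planar set with distinct coordinates and the same order. Take the grid with vertices $(i+\frac12,j+\frac12)$, for $0\le i\le p$ and $0\le j\le q$.

The points south-west of a vertex form the poset $Z$ of the corresponding subgrid, with the same $r$ and $M$. So (6) applies at every vertex and for every $k\le r$. At the $i$-th bottom vertex it gives
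$$L_k=Mc+\#\{i'\le i:1\le u_{i'}\le k\}.$$
Thus the $i$-th bottom edge has label $u_i$ when $u_i>0$. When $u_i=0$ no point is added, and the label is $0$. Likewise the left labels are $v$, and the marked cells are $Y$.

By the direct rule, all labels of this point set agree with the given ones. The number of labels in $\{1,\dots,k\}$ along a path is the increase of $L_k$, which is $\Psi_k$ by (6). ∎

Regard a word as a profile by placing a unit atom on level $l$ for each letter $l>0$, at strictly increasing times. Then $\Phi_k(u,v)$ is the largest size of a union of sets $C_d$, $d\ge k$, where $C_d$ is a weakly increasing subsequence of $u$ or of $v$ with letters $\ge d$. It does not depend on the chosen times.

**Corollary 6.** *Label the top and right sides of a grid by arbitrary words $u,v$ of nonnegative integers, both read starting from the north-east corner. Fill in the grid by the inverse rule. For $k\ge1$, the number of labels $\ge k$ on any up-right path from the south-west corner to the north-east corner is $\Phi_k(u,v)$.*

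*Proof.* Let $r\ge k$ bound the letters. Rotate the grid by a half-turn and replace each label $l$ by $r+1-l$. The rule becomes: if $\mathsf S=\mathsf W\le r$, both labels increase by one, and otherwise they pass through unchanged. The same labels result from running the direct rule with no marked cells and then replacing each label $l$ by $\min(l,r+1)$.

Original labels $\ge k$ become labels $\le r+1-k$. Weakly increasing subsequences with letters $\ge d$ become weakly decreasing subsequences with letters $\le r+1-d$. Apply Proposition 5 with $r+1-k$ in place of $k$. ∎

## 4. Three lemmas on walkers

The first lemma is the key to Theorem 1. It says that high levels have little influence on $D_k$, even if they carry almost all the mass. This matters because derivatives of the individual rows give no control on mass escaping to high rows as a rectangle shrinks.

**Lemma 7 (locality).** *For words $u,v$ and $m\ge k$,*
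$$0\le D_k(u,v)-D_k(u^{\le m},v^{\le m})\le\frac{|u|+|v|}{m-k+2},$$
*where $|u|$ is the number of positive letters of $u$.*

*Proof.* We use an alternating path, as in Frank's network-flow treatment of chain families (see [BF]).

Let $E$ be the set of occurrences of positive letters in the two words, and $E'$ the subset of level $\le m$. Write $\Phi_k$ and $\Phi_k'$ for the corresponding optima. Put $e\prec e'$ if both lie in the same word, $e$ comes first, and the level of $e$ is at most that of $e'$. For each $d\ge k$, add a *source* $o_d$ of level $d$, with $o_d\prec e$ for all letters $e$ of level $\ge d$.

A *system* on $E$ is an injection $p$ from $E$ into $E\cup\{\text{sources}\}$ with $p(e)\preceq e$ for all $e$. Its *value* is its number of non-fixed points. Systems on $E'$ are defined in the same way.

Disjoint chains $C_d$ give a system: send each collected letter to its predecessor in $\{o_d\}\cup C_d$, and fix all other letters. Conversely, injectivity prevents a non-fixed letter from being sent to a fixed one. So the non-fixed letters form disjoint chains starting at distinct sources. Hence $\Phi_k$ is the maximal value of a system on $E$, and $\Phi_{k+1}$ is the maximal value of one that avoids $o_k$.

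*The exchange.* Let $p,q$ be systems, one on $E$ and the other on $E'$, with $q$ avoiding $o_k$. Put $z_0=o_k$. As long as $z_i=p(e_{i+1})$ for some $e_{i+1}\in E'$, put $z_{i+1}=q(e_{i+1})$.

The $z_i$ are distinct, because $p$ and $q$ are injective and $z_0$ is not in the image of $q$. So the process stops at some $z_h\notin p(E')$. All the $z_i$ have level $\le m$.

Swap the images under $p$ and $q$ of $e_1,\dots,e_h$, obtaining maps $\tilde p,\tilde q$. The total number of non-fixed points is unchanged. The map $\tilde q$ is a system, which may use $o_k$. The map $\tilde p$ is injective on $E'$, and
$$\tilde p(E')=\big(p(E')\cup\{z_h\}\big)\setminus\{o_k\}.$$

*Lower bound.* Let $p$ attain $\Phi_k'$ and let $q$ attain $\Phi_{k+1}$. Then $\tilde p$ is a system on $E'$ avoiding $o_k$. Therefore $\Phi_k'+\Phi_{k+1}\le\Phi_{k+1}'+\Phi_k$.

*Upper bound.* Let $p$ attain $\Phi_k$ and let $q$ attain $\Phi_{k+1}'$. Introduce an extra source $o^*$ of level $m+1$. If some $e\in E\setminus E'$ has $p(e)=z_h$, redefine $\tilde p(e)=o^*$. This does not change the value. Now $\tilde p$ is a system on $E$ that avoids $o_k$ but may use $o^*$.

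Consider its $m-k+2$ disjoint, possibly empty, chains starting at $o_{k+1},\dots,o_{m+1},o^*$. Discard a shortest one. If it was not the chain of $o^*$, attach the chain of $o^*$ to the freed source, which has level $\le m+1$. The resulting system avoids both $o_k$ and $o^*$, and we have lost at most $|E|/(m-k+2)$ letters. Therefore
$$\Phi_k+\Phi_{k+1}'\le\Phi_{k+1}+\Phi_k'+\frac{|E|}{m-k+2}.\qquad∎$$

The constant is sharp: equality holds for $u=(m+1,m,\dots,k+1)$ and $v=(m+1)$.

**Lemma 8 (continuity).** *Let $m\ge k$. Suppose that $|f_l(J)-f_l'(J)|\le\eta$ and $|g_l(J)-g_l'(J)|\le\eta$ for all intervals $J$ and all $k\le l\le m$. Then*
$$\big|D_k(f^{\le m},g^{\le m})-D_k(f'^{\le m},g'^{\le m})\big|\le(m-k+1)^2\eta.$$

*Proof.* Fix the choices and paths of the walkers. Only walkers $k,\dots,l$ can visit level $l$, each during one time interval. So the visited part of level $l$, in the two profiles together, is a disjoint union of at most $l-k+1$ intervals.

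Hence $\Phi_k$ changes by at most $\eta\sum_{l=k}^m(l-k+1)$. Similarly, $\Phi_{k+1}$ changes by at most $\eta\sum_{l=k}^m(l-k)$. Add the two bounds. ∎

Let $S_1,\dots,S_h$ be nonempty finite multisets of nonnegative numbers, whose elements we call *items*. Give distinct items to walkers $1,\dots,h$, at most one each, with walker $d$ restricted to $S_d\cup\dots\cup S_h$. Let $W(S_1,\dots,S_h)$ be the largest possible total, with $W=0$ when $h=0$.

**Lemma 9 (medians).**
$$W(S_1,\dots,S_h)-W(S_2,\dots,S_h)=\max_{1\le j\le h}(S_1\cup\dots\cup S_j)_{[j]}.$$

*Proof.* The assignable sets of items are the independent sets of a transversal matroid. By the greedy algorithm, $W(S_1,\dots,S_h)=\int_0^\infty\rho(\theta)\,d\theta$, where $\rho(\theta)$ is the largest number of items exceeding $\theta$ that can be assigned together. Define $\rho'$ in the same way for $S_2,\dots,S_h$.

Let $n_l$ be the number of items of $S_l$ exceeding $\theta$, and let $n=\sum_l n_l$. Kőnig's matching theorem gives
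$$\rho=\min_{0\le j\le h}\Big(j+\sum_{l>j}n_l\Big),\qquad \rho'=\min_{1\le j\le h}\Big(j-1+\sum_{l>j}n_l\Big).$$
So $\rho'\le n$ and $\rho=\min(n,\rho'+1)$. Thus $\rho-\rho'\in\{0,1\}$, and it equals $1$ exactly when $n_1+\dots+n_j\ge j$ for some $j\ge1$. This condition says that the right side of the lemma exceeds $\theta$. Integrate over $\theta$. ∎

Suppose that $f_l$ and $g_l$ are $a_l$ and $b_l$ times Lebesgue measure, for $k\le l\le m$. At each time, the levels occupied by the walkers give an assignment of the items $a_l,b_l$. Conversely, constant paths realise every assignment. So $\Phi_k(f^{\le m},g^{\le m})=W(\{a_k,b_k\},\dots,\{a_m,b_m\})$, and Lemma 9 gives
$$D_k(f^{\le m},g^{\le m})=\max_{k\le l\le m}\{a_k,b_k,\dots,a_l,b_l\}_{[l-k+1]}.\tag{7}$$

This also identifies Dubach's function. On integer sequences he defines $\phi(a,b)$ as the number of labels $1$ on the bottom and right sides of the grid with top word $u=r^{a_r}\cdots1^{a_1}$ and right word $v=r^{b_r}\cdots1^{b_1}$. By Corollary 6, this is $D_1(u,v)$. Weakly increasing subsequences of these words are constant, so Lemma 9 gives (2). His extension to real sequences is by homogeneity and continuity, and (2) has both properties.

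## 5. Inversion and the inverse rule

### Proof of Theorem 2

By (1) and homogeneity, we may assume that $\mu=\mu^{\rm incr}$; the case $\mu^{\rm incr}=0$ is trivial. Then
$$|f|=\mu([x,x']\times[0,y']),\qquad |g|=\mu([0,x']\times[y,y']).$$

Take a sample $X_n$, and define profiles $f^n,g^n$ and increments $\Delta_k^n$ from $\lambda^{X_n}$ as in the theorem. These profiles are the words of labels on the top and right sides of $R$. Corollary 6 gives $\Delta_k^n=D_k(f^n,g^n)$. By Lemma 7,
$$0\le\Delta_k^n-D_k\big((f^n)^{\le m},(g^n)^{\le m}\big)\le\frac{|f^n|+|g^n|}{m-k+2}.\tag{8}$$

Divide by $n$. The following limits hold almost surely.

* By (5), $\Delta_k^n/n\to\Delta_k$.
* The number $|f^n|$ counts the sample points in $[x,x']\times[0,y']$, so $|f^n|/n\to|f|$. Likewise $|g^n|/n\to|g|$.
* By (5), $f_l^n([0,\tau])/n\to f_l([0,\tau])$ for all $l$ and all rational $\tau$. These functions are monotone and the limit is continuous. So, for each $l$, the convergence is uniform in $\tau$, and hence uniform over intervals. The same holds for $g$.

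By Lemma 8 we can pass to the limit in (8). This proves (4).

Truncation at level $m$ changes each $\Phi_k$ by at most the mass above level $m$, which tends to $0$. Letting $m\to\infty$ in (4) therefore gives $\Delta_k=D_k(f,g)$.

Also $\Phi_k(f,g)\to0$ as $k\to\infty$, so $\sum_k\Delta_k=\Phi_1(f,g)$. By (1), this sum is the mass of the union of the strips $[x,x']\times[0,y']$ and $[0,x']\times[y,y']$. Their intersection is $R$, so inclusion–exclusion completes the proof of (3). ∎

### Proof of Corollary 3

By (3), the tableaux determine $\mu^{\rm incr}([x,1]\times[y,1])$ for all $x,y$. Hence they determine $\mu^{\rm incr}$. The converse is (1).

For the estimate we may assume $0<\delta\le1$. Take $R=[x,1]\times[y,1]$. The profiles of $\mu$ and $\nu$ differ by at most $2\delta$ on each interval of each level, and each profile has mass at most $1$. Apply (4) to both measures, and then Lemma 8, with $m=k+h-1$. This gives
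$$|\lambda_k^\mu(x,y)-\lambda_k^\nu(x,y)|\le\delta+2h^2\delta+\frac2{h+1}\qquad(h\ge1).$$
For $h=\lfloor\delta^{-1/3}\rfloor$, the right side is at most $5\delta^{1/3}$. ∎

*Remark.* Unlike the discrete correspondence, the RS map does not reach all pairs of tableaux of a common shape. Suppose $P_1=P_2=Q_1=Q_2=\mathrm{id}/2$, with all other rows zero. Then (3) gives $\mu^{\rm incr}([x,1]\times[y,1])=\min(1-x,1-y)$. This is the diagonal permuton, which has only one row, a contradiction. We do not characterise the image.

### Proof of Theorem 1

By (1), $\sum_l\big(\lambda_l(x,y)-\lambda_l(x-\epsilon,y)\big)\le\epsilon$. Fatou's lemma gives $\sum_{l\ge k}\alpha_l\le1$, and likewise $\sum_{l\ge k}\beta_l\le1$.

Let $f^\epsilon,g^\epsilon$ be the profiles of $[x-t\epsilon,x]\times[y-s\epsilon,y]$, divided by $\epsilon$. Then $|f^\epsilon|\le t$ and $|g^\epsilon|\le s$. By (4),
$$0\le\frac{\lambda_k(x,y)-\lambda_k(x-t\epsilon,y-s\epsilon)}{\epsilon}-D_k\big((f^\epsilon)^{\le m},(g^\epsilon)^{\le m}\big)\le\frac{t+s}{m-k+2}.$$

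For each $l\ge k$, the definition of the left derivatives gives
$$f_l^\epsilon([0,\tau])\to\tau t\alpha_l,\qquad g_l^\epsilon([0,\tau])\to\tau s\beta_l,$$
uniformly in $\tau$. By Lemma 8, for fixed $m$ the $D_k$ term converges to (7), with $a_l=t\alpha_l$ and $b_l=s\beta_l$. Let $\epsilon\to0$ and then $m\to\infty$ to obtain the formula.

For the last assertion, Rademacher's theorem shows that at almost every point all the $\lambda_l$ are differentiable. At such a point, the formula with $t=1$ shows that for every $s>0$,
$$\alpha_k+s\beta_k\in\{\alpha_l:l\ge k\}\cup\{s\beta_l:l\ge k\}.$$
If $\alpha_k\beta_k>0$, each of these countably many equations has at most one solution $s$. They cannot cover all $s>0$, so $\alpha_k\beta_k=0$. ∎

## 6. The direct rule

The hypothesis of Theorem 4 concerns chains in the rectangles $R_\epsilon$. We must also control chains in the shell between two such rectangles. The next lemma does this, using the interpretation of tableaux by invariant flags due to Steinberg (see [BF, §6] and [vL]).

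**Lemma 10.** *Let $y_1,\dots,y_n$ be a linear extension of a finite poset. Let $w_c$ be the row in which the shape grows when $y_c$ is added to $\{y_1,\dots,y_{c-1}\}$. For $0\le a<b\le n$, the number $L_j(\{y_{a+1},\dots,y_b\})$ is at most the largest size of a union of $j$ weakly decreasing subsequences of $w_{a+1}\cdots w_b$.*

*Proof.* Let $H$ be a complex vector space with basis $\xi_1,\dots,\xi_n$. Put
$$T\xi_c=\sum_{c':\,y_{c'}>y_c}T_{cc'}\,\xi_{c'},$$
with algebraically independent coefficients. Let $H_b=\operatorname{span}(\xi_c:c>b)$, so that $TH_{b-1}\subseteq H_b$. By the Gansner–Saks theorem, $T$ has Jordan type $\operatorname{sh}(\{y_{a+1},\dots,y_b\})$ on $H_a/H_b$, for all $a<b$.

For a nilpotent operator, an invariant subspace generated by $j$ vectors has at most $j$ Jordan blocks, and its Jordan diagram is contained in that of the whole space. So its largest possible dimension is the total size of the $j$ largest blocks. Attaining this maximum is a rank condition, which holds on a nonempty Zariski-open set of $j$-tuples.

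We can therefore choose $z_1,\dots,z_n\in H$ so that the invariant subspace $K_j$ generated by $z_1,\dots,z_j$ has an image of maximal dimension in $H/H_b$, for all $j$ and $b$ at once. Thus
$$\dim\big((K_j+H_b)/H_b\big)=L_j(\{y_1,\dots,y_b\})=\#\{c\le b:w_c\le j\}.$$
Subtracting this from the case $b=n$ gives
$$\dim(K_j\cap H_b)=\#\{c>b:w_c\le j\}.$$

Hence we may pick $e_c\in(K_{w_c}\cap H_{c-1})\setminus H_c$ for each $c$. These vectors form a basis of $H$. By the dimension count, $K_j\cap H_b$ is spanned by the $e_c$ with $c>b$ and $w_c\le j$. In particular,
$$Te_c\in K_{w_c}\cap H_c=\operatorname{span}(e_{c'}:c'>c,\ w_{c'}\le w_c).$$
So, in the basis $e_{a+1},\dots,e_b$ of $H_a/H_b$, the matrix of $T$ is supported on the poset whose chains are the weakly decreasing subsequences of $w_{a+1}\cdots w_b$. The Gansner–Saks inequality for this poset proves the lemma. ∎

### Proof of Theorem 4

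The $\gamma_j$ are nonincreasing and have sum at most $t$. Write $\Gamma_j=\gamma_1+\dots+\gamma_j$.

Let $W_k=W(S_1,\dots,S_k)$. Numbering the walkers backwards, $W_k$ is the best total when walker $d\in\{1,\dots,k\}$ may take $a_l$ or $b_l$ with $l\le d$, or any of $\gamma_1,\dots,\gamma_k$. Since $\gamma$ is nonincreasing, the analogous quantity $W_{k-1}$ equals $W(S_2,\dots,S_k)$. The hypotheses for $k$ include those for $k-1$. So, by Lemma 9, it suffices to prove
$$\frac1\epsilon\sum_{l\le k}\big(\lambda_l(x+t\epsilon,y+s\epsilon)-\lambda_l(x,y)\big)\longrightarrow W_k.\tag{9}$$

**Discretisation.** Fix a sequence $\epsilon\downarrow0$. For a sample $X_n$, let $u,v$ be the words on the bottom and left sides of $R_\epsilon$, and let $Y=X_n\cap R_\epsilon$. Each positive letter comes from a sample point below or to the left of $R_\epsilon$.

Give a sample point $(\xi,\eta)$, and its letter if it has one, the time
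$$\max\Big(\frac{\xi-x}{t\epsilon},\frac{\eta-y}{s\epsilon}\Big).$$
The elements of $U\cup V\cup Y$ have times in $(0,1]$, and time increases along the chains of Proposition 5. Write $Y_J$ for the points of $Y$ with time in $J$. Call a count *normalised* when it is divided by $n\epsilon$.

By (5), the hypotheses and a diagonal argument, we can choose one sample of size $n=n(\epsilon)$ for each $\epsilon$ so that the following hold as $\epsilon\to0$, for all rational $\tau\in[0,1]$.

1. For $l\le k$, the normalised numbers of letters $l$ with time $\le\tau$ in $u$ and in $v$ tend to $\tau a_l$ and $\tau b_l$.
2. For every $j$, $\operatorname{sh}_j(Y_{(0,\tau]})/(n\epsilon)\to\tau\gamma_j$.
3. The left side of (9) equals $\Psi_k(u,v,Y)/(n\epsilon)+o(1)$.

Property 3 uses Proposition 5. The next two steps cut time into slots, as in the proof of [D, Theorem 2.10].

**Shells.** We claim that for all $j$ and all rational $0\le\tau<\tau'\le1$,
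$$\limsup_{\epsilon\to0}\frac{L_j(Y_{(\tau,\tau']})}{n\epsilon}\le(\tau'-\tau)\Gamma_j.\tag{10}$$
Order $Y$ by time, and let $w$ be the word of Lemma 10. It suffices to bound a union of $j$ weakly decreasing subsequences of the part of $w$ with times in $(\tau,\tau']$.

Fix $m$. A box added later in a row of equal or smaller index lies strictly further right. So the boxes of a weakly decreasing subsequence lie in distinct columns. Such a subsequence therefore has at most $\operatorname{sh}_{m+1}(Y)$ letters greater than $m$. Discard these letters.

Cut $(\tau,\tau']$ into $N$ equal slots. By property 2, for each $l\le m$, the normalised number of letters $l$ in each slot tends to $(\tau'-\tau)\gamma_l/N$.

Each subsequence now changes value fewer than $m$ times. So in all but at most $jm$ slots, each subsequence takes at most one value. Such a slot contributes at most $(\tau'-\tau)\Gamma_j/N+o(1)$. Any other slot contributes at most $t/N+o(1)$. The left side of (10) is thus at most
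$$(\tau'-\tau)\Gamma_j+\frac{jmt}{N}+j\gamma_{m+1}.$$
Let $N\to\infty$ and then $m\to\infty$. This proves (10).

**Upper bound in (9).** Let $C_1,\dots,C_k$ attain $\Psi_k$. The *type* of an element is "letter $l$ of $u$", "letter $l$ of $v$", or "point of $Y$". Each chain changes type at most $k$ times.

Cut $(0,1]$ into $N$ equal slots. In all but at most $k^2$ slots, each chain has at most one type. Consider such a slot. By property 1, each letter type that is used contributes at most $a_l/N+o(1)$ or $b_l/N+o(1)$. If $j$ chains are in $Y$, then by (10) they contribute at most $\Gamma_j/N+o(1)$ together.

Assign each letter type that is used to one chain using it, and assign $\gamma_1,\dots,\gamma_j$ to the chains in $Y$. This assignment is allowed, because $C_d$ carries only letters $\le d$. So the slot contributes at most $W_k/N+o(1)$.

By property 1 and (10), any other slot contributes at most $K/N+o(1)$, where $K=\sum_{l\le k}(a_l+b_l+\gamma_l)$. Hence
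$$\limsup_{\epsilon\to0}\frac{\Psi_k(u,v,Y)}{n\epsilon}\le W_k+\frac{k^2K}{N}.$$
Let $N\to\infty$.

**Lower bound in (9).** Take an assignment attaining $W_k$. A walker given $a_l$ collects all letters $l$ of $u$, and a walker given $b_l$ collects all letters $l$ of $v$. If $j$ walkers are given items $\gamma_i$, they collect a largest union of $j$ chains of $Y$. Its normalised size tends to $\Gamma_j$, which is at least the sum of their items. So $\liminf\Psi_k/(n\epsilon)\ge W_k$.

The sequence $\epsilon\downarrow0$ was arbitrary, so (9) follows. ∎

## 7. Fomin equivalence is Knuth equivalence

Dubach calls two top words *Fomin equivalent* if, for every right word, the inverse rule produces bottom words with the same number of each positive letter.

**Proposition 11.** *Two words are Fomin equivalent if and only if they are Knuth equivalent after deleting their zeros.*

*Proof.* Zeros play no role [D, Corollary 4.6], and the "if" direction is [D, Proposition 4.9].

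For the converse, let $u$ have positive letters. By Corollary 6, the Fomin class of $u$ determines $\Phi_k(u,v)$ for all $k$ and $v$. Let $\ell_{j,k}(u)$ be the largest size of a union of $j$ weakly increasing subsequences of $u$ with letters $\ge k$. Choose $r\ge k+j$ bounding the letters, and $M>|u|$. For $v=r^M(r-1)^M\cdots(k+j)^M$, we claim that
$$\Phi_k(u,v)=|v|+\ell_{j,k}(u).$$

Only walkers $k,\dots,r$ can collect anything. If more than $j$ of them choose $u$, then at least $M$ letters of $v$ are missed. This proves the upper bound.

For the lower bound, let walkers $k+j,\dots,r$ collect all of $v$. Take a subword attaining $\ell_{j,k}(u)$ and prepend $(k+j-1,\dots,k)$ to it. The resulting word has no strictly decreasing subsequence of length $j+1$. By Dilworth's theorem it splits into $j$ weakly increasing subsequences, and each must start at a different prepended letter. So walkers $k,\dots,k+j-1$ can collect the subword. This proves the claim.

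The Fomin class therefore determines every $\ell_{j,k}(u)$. Let $u^*$ be $u$ reversed, with each letter $l$ replaced by $r+1-l$. By Greene's theorem for words [F, §3.1], the $\ell_{j,k}(u)$ give the shapes of the restrictions of $u^*$ to all initial segments of the alphabet. These shapes determine the insertion tableau of $u^*$, and hence its Knuth class [F, §2.1]. The involution $u\mapsto u^*$ exchanges the two elementary Knuth relations, so the Knuth class of $u$ is determined too. ∎
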